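\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\vin}{\operatorname{in}}
\newcommand{\vout}{\operatorname{out}}

\title{A short proof that the shortcut Fr\'echet distance is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Buchin, Driemel and Speckmann proved that it is NP-hard to decide whether the
\emph{shortcut Fr\'echet distance} between two polygonal curves in the plane is
at most a given value. We give a short, self-contained proof of their theorem.
We reduce from SUBSET-PRODUCT instead of SUBSET-SUM, which allows us to encode
each input number by a single V-shaped pair of edges. All coordinates are given
in closed form, and no edge that connects two gadgets can be used by a solution.
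\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two curves by moving a point along each of
them, from start to end and never backwards, so that the largest distance
between the two points is as small as possible. A single outlier can therefore
determine its value. The \emph{shortcut Fr\'echet distance} of Driemel and
Har-Peled~\cite{dh} is more tolerant: before the curves are compared, parts of
one of them may be replaced by line segments. If these segments may begin and
end in the interior of edges, then the decision problem is NP-hard, as shown by
Buchin, Driemel and Speckmann~\cite{bds}. In this paper we obtain their theorem
from a much smaller construction.

\paragraph{Related work}
The reduction in~\cite{bds} is from SUBSET-SUM. One of its curves runs along a
line and occasionally doubles back. These \emph{twists} force the shortcuts of
the other curve through prescribed points, the \emph{projection centers}. Each
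input number is encoded by four twists and seven horizontal mirror edges, which
are placed by repeated projection. The analysis has to show that the mirrors
are well separated, that the edges connecting them cannot be misused, that the
coordinates stay small, and that sliding along mirrors causes little error.
Conradi and Driemel~\cite{cd} build on this reduction to prove a conditional
lower bound for the problem with a bounded number of shortcuts. They encode a
sum of $k$ numbers, each chosen from a list, with $4k+2$ shortcuts.

Sums have also been encoded in the positions of the bends of a path to prove
hardness of minimum-link paths~\cite{klps}, of curve-restricted
simplification~\cite{kklmw}, where the input curve is a zigzag, and of the
Fr\'echet distance for uncertain curves~\cite{bflprr}.

\paragraph{Results and Organization}
We prove the NP-hardness theorem of~\cite{bds} with one twist and two usable
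edges per input number. From~\cite{bds} we take the twists, the idea of
directing the usable edges against the other curve, and the idea of absorbing
the remaining error by scaling. We prove everything we need about them. The new
ingredient is a gadget that multiplies a number stored in the slope of a
shortcut by one of two factors. Its two edges need not be separated, and all
connecting edges are out of reach. Section~\ref{sec:reduction} contains the
construction and Section~\ref{sec:correct} its analysis. We end with brief
remarks in Section~\ref{sec:conclusions}.

\paragraph{Definitions}
The input consists of two polygonal curves $T,B\colon[0,1]\to\mathbb{R}^2$, the
\emph{target curve} and the \emph{base curve}. A \emph{shortcut curve} of $B$
is a polygonal curve with vertices $B(r_0),\dots,B(r_m)$, where
$0=r_0\le\dots\le r_m=1$ and $m$ is arbitrary. These are exactly the curves
that arise when non-overlapping subcurves of $B$ are replaced by segments.

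A \emph{traversal} of two polygonal curves $T$ and $C$ is a pair of continuous
non-decreasing surjections $f,g\colon[0,1]\to[0,1]$. At \emph{time} $\tau$ the
curves are at $T(f(\tau))$ and $C(g(\tau))$, and the \emph{cost} of the
traversal is the maximum Euclidean distance between these two points. The
\emph{Fr\'echet distance} is the least cost of a traversal; this minimum is
attained~\cite{ag}. The \emph{shortcut Fr\'echet distance} $d_S(T,B)$ is the
least Fr\'echet distance between $T$ and a shortcut curve of
$B$.\footnote{This is the definition of~\cite{bds}. The minimum exists for the
following reason. Among the vertices of a shortcut curve that are passed while
$T$ is on one edge, all but the first and the last can be deleted at no extra
cost, since two segments can be traversed linearly. So $m$ can be bounded in
terms of $T$, and compactness applies.}
We write $x(z)$ and $y(z)$ for the coordinates of a point $z$.

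\section{NP-hardness reduction}\label{sec:reduction}

We construct curves $T$ and $B$ such that $d_S(T,B)\le 1$ if and only if a given
instance of SUBSET-PRODUCT has a solution. A shortcut curve of $B$ is
\emph{feasible} if its Fr\'echet distance to $T$ is at most~$1$.

\subsection{General idea}

The target curve lies on the $x$-axis. Its twists force every feasible curve to
pass straight through equally spaced points $p_0,\dots,p_n$. Between $p_{i-1}$
and $p_i$ a feasible curve has to turn, and the only place where it can do so
is a symmetric V-shaped piece of the base curve, which we call a \emph{spike}
(see Figure~\ref{fig:spike}).

We assign to each line a \emph{value}, which measures how much steeper it is
than the line from $p_{i-1}$ to the tip of the spike. A line of small positive
value through $p_{i-1}$ meets both legs of the spike. If we turn towards $p_i$
on the far leg, then the value is multiplied by the $i$th input number $s_i$.
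If we turn on the near leg, then it is divided by $s_i$. The two endpoints of
$B$ prescribe the first and the last value, and hence the product of the chosen
numbers.

A feasible curve may have several vertices on one spike. However, the spike
runs to the left while $T$ runs to the right, so these vertices are close
together. They change the value by at most a constant, which is harmless if all
values are large.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=4cm,y=1.1cm]
  \fill[black!8] (-0.85,-1) rectangle (1.95,1);
  \draw[green!50!black,thick,->] (-0.75,0) -- (1.5,0) node[below] {$T$};
  \draw[blue,thick,->] (1,-2) node[right] {$V_1$} -- (0.5,-0.5) -- (0,-2);
  \draw[red,thick] (-0.75,1) -- (0.6,-0.8) -- (1.5,1);
  \draw[red,dashed] (0.4615,-0.6154) -- (1.875,1);
  \fill (-0.75,1) circle (1.6pt) node[above] {$a$};
  \fill (1.5,1) circle (1.6pt) node[above] {$b$};
  \fill (0,0) circle (1.6pt) node[above] {$p_0$};
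  \fill (1,0) circle (1.6pt) node[above] {$p_1$};
  \fill (0.6,-0.8) circle (1.6pt);
  \fill (0.4615,-0.6154) circle (1.6pt);
\end{tikzpicture}
\caption{The instance $n=1$, $s_1=t=2$, compressed horizontally, with twists
and connector edges omitted. The strip $|y|\le1$ is shaded. The shortcut from
$a$ has value $64$. After the turn the value is $128$ (solid) or $32$ (dashed).}
\label{fig:spike}
\end{figure}

\subsection{Reduction}

\paragraph{Input}
An instance of SUBSET-PRODUCT consists of integers $s_1,\dots,s_n\ge2$ and
$t\ge1$, written in binary. A \emph{solution} is a set
$I\subseteq\{1,\dots,n\}$ with $\prod_{i\in I}s_i=t$. This problem is NP-hard,
a result credited to Yao in~\cite{gj}. Indeed, given an instance of
EXACT-COVER~\cite{karp} with $m$ elements, label the elements with the first
$m$ primes, let $s_i$ be the product of the labels in the $i$th nonempty set,
and let $t$ be the product of all labels.

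\paragraph{Global variables}
Let
\[
P=s_1s_2\cdots s_n,\qquad \gamma=16P,\qquad L=2\gamma P^2 .
\]
We may assume $t\le P$, as otherwise there is no solution. Thus $\gamma P$ and
$\gamma t^2$ are at most $L/2$. The projection centers are $p_i=(iL,0)$ for
$0\le i\le n$. The base curve will start and end at
\[
a=(-L+\gamma P,\ 1)\qquad\text{and}\qquad
b=\bigl((n+1)L-\gamma t^2,\ (-1)^{n+1}\bigr).
\]

\paragraph{Target curve}
The vertices of $T$ lie on the $x$-axis and have the $x$-coordinates
\[
x(a),\quad 1,\ -1,\quad L+1,\ L-1,\quad\dots,\quad nL+1,\ nL-1,\quad x(b).
\]
The leftward edge from $(iL+1,0)$ to $(iL-1,0)$ is the \emph{twist} at $p_i$.

\paragraph{Base curve}
For $1\le i\le n$ let $h_i=(-1)^i s_i/(s_i-1)$. The \emph{spike} $V_i$ is the
curve with the three vertices
\[
(iL,\ h_i),\qquad \bigl((i-\tfrac12)L,\ \tfrac12(-1)^i\bigr),\qquad
\bigl((i-1)L,\ h_i\bigr).
\]
The spikes run leftwards and lie alternately below and above the $x$-axis. The
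curve $B$ starts with $a,\ (-2L,2)$. It continues with
$(-2L,h_i),\ V_i,\ (-2L,h_i)$ for $i=1,\dots,n$, and it ends with
$(-2L,2(-1)^{n+1}),\ b$. Edges that do not belong to a spike are
\emph{connector edges}.

\paragraph{Encoding of a subset}
The \emph{value} of a non-horizontal segment with direction
$(\Delta x,\Delta y)$ is $L-|\Delta x/\Delta y|$. In particular, $ap_0$ has
value $\gamma P$ and $p_nb$ has value $\gamma t^2$. We identify a set
$I\subseteq\{1,\dots,n\}$ with the sequence of \emph{factors} $\lambda_i=s_i$
for $i\in I$ and $\lambda_i=1/s_i$ for $i\notin I$. Then
\begin{equation}\label{eq:encode}
\gamma P\,\lambda_1\cdots\lambda_n=\gamma\Bigl(\prod_{i\in I}s_i\Bigr)^{2}.
\end{equation}

\section{Correctness of the reduction}\label{sec:correct}

We first compute how a spike transforms values (Lemma~\ref{lem:spike}). This
turns every solution into a feasible curve (Lemma~\ref{lem:complete}). For the
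converse, we determine the shape of an arbitrary feasible curve
(Lemma~\ref{lem:shape}) and read off a solution from it (Lemma~\ref{lem:sound}).

For a point $z$ on $V_i$, let $\vin(z)$ be the value of the segment $p_{i-1}z$
and let $\vout(z)$ be the value of the segment $zp_i$.

\begin{lemma}\label{lem:spike}
For $1\le i\le n$ the following statements hold.
\begin{enumerate}
\item[(i)] For each $z\in V_i$ there is a $\lambda\in\{s_i,1/s_i\}$ with
$\vout(z)=\lambda\vin(z)$.
\item[(ii)] If $v,w\in(0,L/2]$ and $w/v\in\{s_i,1/s_i\}$, then there is a point
$z\in V_i$ with $|y(z)|\le1$, $\vin(z)=v$ and $\vout(z)=w$.
\item[(iii)] For all $z,z'\in V_i$ we have
$|\vout(z)-\vout(z')|\le 8\,|x(z)-x(z')|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=(s_i+1)/(s_i-1)$, so that $1<k\le3$ and $(k+1)/(k-1)=s_i$. For
$|\xi|\le L/2$, the point $z\in V_i$ with $x(z)=(i-\frac12)L+\xi$ has distance
$\eta=\frac12+k|\xi|/L$ from the $x$-axis. Therefore
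\begin{equation}\label{eq:inout}
\vin(z)=L-\frac{L/2+\xi}{\eta}=\frac{k|\xi|-\xi}{\eta},\qquad
\vout(z)=L-\frac{L/2-\xi}{\eta}=\frac{k|\xi|+\xi}{\eta}.
\end{equation}
This gives (i), with $\lambda=s_i$ if $\xi\ge0$ and $\lambda=1/s_i$ otherwise.

For (ii), let $c=L/(2L-v-w)\in(\frac12,1]$ and choose $\xi=c(w-v)/2$. The
condition on $w/v$ implies $k|w-v|=v+w$. Hence
$k|\xi|=c(v+w)/2=L(c-\frac12)$, which shows that $|\xi|<L/2$ and $\eta=c\le1$.
Now \eqref{eq:inout} yields $\vin(z)=v$ and $\vout(z)=w$.

For (iii), note that $\vout(z)$ is a continuous function of $\xi$. For
$\xi\ne0$ its derivative has absolute value $(k\pm1)/(2\eta^2)$, which is at
most $8$ because $k\le3$ and $\eta\ge\frac12$.
\end{proof}

\subsection{Correctness for one-touch shortcut curves}

To realize a solution, one vertex per spike is enough.

\begin{lemma}\label{lem:complete}
If the instance has a solution, then there is a feasible shortcut curve.
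\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the factors of a solution and let
$v_i=\gamma P\lambda_1\cdots\lambda_i$ for $0\le i\le n$. Then
$0<v_i\le\gamma P^2=L/2$, and $v_n=\gamma t^2$ by~\eqref{eq:encode}. For
$1\le i\le n$, Lemma~\ref{lem:spike}(ii) gives a point $z_i\in V_i$ with
$|y(z_i)|\le1$, $\vin(z_i)=v_{i-1}$ and $\vout(z_i)=v_i$. Let $C$ be the
shortcut curve with the vertices $z_0=a,\ z_1,\dots,z_n,\ z_{n+1}=b$.

For $0\le i\le n$, both $z_ip_i$ and $p_iz_{i+1}$ have value $v_i$. Moreover,
$x(z_i)<iL<x(z_{i+1})$, and $z_i$ and $z_{i+1}$ lie on opposite sides of the
$x$-axis. So the two segments have the same slope, and the edge $z_iz_{i+1}$
contains $p_i$.

Thus $C$ runs rightwards through $p_0,\dots,p_n$ inside the strip $|y|\le1$.
We traverse $C$ and $T$ with equal $x$-coordinates, except that $C$ waits at
each $p_i$ while $T$ moves from $p_i$ to $(iL+1,0)$, then to $(iL-1,0)$, and
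back to $p_i$. This traversal has cost at most~$1$.
\end{proof}

\subsection{Size of the construction}\label{sec:size}

The curve $T$ has $2n+4$ vertices and $B$ has $5n+4$. Since $L=32P^3$ and
$n\le\log_2P$, every coordinate is a quotient of integers with
$O(\log P)=O(\sum_i\log s_i)$ bits. So the formulas of
Section~\ref{sec:reduction} can be evaluated in polynomial time.

\subsection{Correctness for general shortcut curves}

Every vertex of a feasible curve is a point of $B$ within distance $1$ of $T$.
We call such points \emph{usable}.

\begin{observation}\label{obs:usable}
The only usable points on connector edges are $a$ and $b$. No usable point lies
on the $x$-axis or in one of the slabs $Z_j=\{(x,y):|x-jL|\le2\}$,
$0\le j\le n$.
\end{observation}

\begin{proof}
Apart from $a$ and $b$, each point of a connector edge has $|y|>1$ or $x=-2L$,
whereas $T$ lies on the $x$-axis to the right of $-L$. The points $a$ and $b$
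have $|y|=1$, and $x(a)\le-L/2$ and $x(b)\ge nL+L/2$. A usable point of $V_i$
has $\frac12\le|y|\le1$. In the notation of the proof of Lemma~\ref{lem:spike},
this means $|\xi|\le L/(2k)$. Its horizontal distance to every projection
center is therefore at least $L/2-L/(2k)=L/(s_i+1)>2$.
\end{proof}

The next lemma is the twist argument of~\cite{bds}, adapted to our curves.

\begin{lemma}\label{lem:shape}
Every feasible shortcut curve $C$ has non-horizontal edges $e_0,\dots,e_n$ with
$p_i\in e_i$, such that $e_0$ starts at $a$ and $e_n$ ends at $b$. For
$1\le i\le n$, the end $u_i$ of $e_{i-1}$ and the start $u_i'$ of $e_i$ both
lie on $V_i$, and $|x(u_i)-x(u_i')|\le2$.
\end{lemma}

\begin{proof}
Fix a traversal of cost at most $1$, and let $0\le i\le n$. Let $q$ and $q'$ be
the positions of $C$ when $T$ begins and ends the twist at $p_i$. During the
twist, $C$ stays in $Z_i$. By Observation~\ref{obs:usable} this slab contains
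no vertex of $C$, so $C$ stays on a single edge $e_i$.

Before the twist, $T$ satisfies $x\le iL+1$. Hence the start of $e_i$ has
$x\le iL+2$, and being a vertex, it lies to the left of $Z_i$. After the twist,
$T$ satisfies $x\ge iL-1$, so in the same way the end of $e_i$ lies to the right
of $Z_i$. Thus $e_i$ runs rightwards, and $x(q)\le x(q')$. On the other hand,
$q$ is within distance $1$ of $(iL+1,0)$ and $q'$ is within distance $1$ of
$(iL-1,0)$, so $x(q)\ge iL\ge x(q')$. It follows that $x(q)=iL$, which forces
$q=p_i$.

Since $e_i$ contains $p_i$ and has no endpoint on the $x$-axis, it is not
horizontal and contains no other projection center. So $e_0,\dots,e_n$ are
distinct, and they appear on $C$ in this order. The only usable point to the
left of $Z_0$ is $a$, and the only one to the right of $Z_n$ is $b$. Hence
$e_0$ starts at $a$ and $e_n$ ends at $b$.

Now let $1\le i\le n$. The curve $C$ passes $u_i$ and then $u_i'$ (possibly the
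same vertex) while $T$ is on its rightward edge from $((i-1)L-1,0)$ to
$(iL+1,0)$. This implies $x(u_i')\ge x(u_i)-2$. It also implies that both
$x$-coordinates lie in $[(i-1)L-2,\ iL+2]$, so by Observation~\ref{obs:usable}
both vertices lie on $V_i$ and on no other part of $B$. The spike runs leftwards
and $C$ respects the order along $B$, so $x(u_i')\le x(u_i)$.
\end{proof}

\begin{lemma}\label{lem:sound}
If there is a feasible shortcut curve, then the instance has a solution.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shape} and let $v_i$ be the value of $e_i$. Then
$v_0=\gamma P$ and $v_n=\gamma t^2$, and for $1\le i\le n$ we have
$v_{i-1}=\vin(u_i)$ and $v_i=\vout(u_i')$. By Lemma~\ref{lem:spike}(i) there is
a $\lambda_i\in\{s_i,1/s_i\}$ with $\vout(u_i)=\lambda_iv_{i-1}$. So
Lemma~\ref{lem:spike}(iii) gives
\[
|v_i-\lambda_iv_{i-1}|\le16 .
\]
Let $I$ be the set with the factors $\lambda_1,\dots,\lambda_n$ and let
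$Q=\prod_{i\in I}s_i$. All input numbers are at least $2$, so
$\lambda_{i+1}\cdots\lambda_n\le s_{i+1}\cdots s_n\le P/2^i$. Using
\eqref{eq:encode} and a telescoping sum, we obtain
\[
\gamma\,|t^2-Q^2|
=|v_n-\lambda_1\cdots\lambda_nv_0|
\le\sum_{i=1}^n\lambda_{i+1}\cdots\lambda_n\,|v_i-\lambda_iv_{i-1}|
\le\sum_{i=1}^n\frac{16P}{2^i}<\gamma .
\]
As $t$ and $Q$ are positive integers, $Q=t$.
\end{proof}

\subsection{Main result}

By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the SUBSET-PRODUCT instance
has a solution exactly when $d_S(T,B)\le1$. By Section~\ref{sec:size}, the
reduction takes polynomial time. This proves the theorem of Buchin, Driemel and
Speckmann.

\begin{theorem}
Given two polygonal curves $T$ and $B$ in the plane with rational vertices and
a rational number $\delta$, it is NP-hard to decide whether
$d_S(T,B)\le\delta$.
\end{theorem}

\section{Conclusions}\label{sec:conclusions}

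Two edges between consecutive projection centers are enough to make the
shortcut Fr\'echet distance NP-hard. In~\cite{bds}, the two choices for an
input number are parallel mirrors, which have to be moved apart so that no
curve can use both, and whose outputs then have to be brought together again.
The two legs of a spike form one leftward curve. The single estimate of
Lemma~\ref{lem:spike}(iii) therefore covers both sliding along a leg and
jumping from one leg to the other.

\paragraph{Complexity under restrictions}
Like the original reduction, ours uses exponentially large coordinates and a
base curve that intersects itself. It does not answer the questions, raised
in~\cite{bds}, of whether the problem is strongly NP-hard and whether it
remains hard for curves without self-intersections.

\end{document}
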